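\documentclass[10pt]{article}
\begin{document}

\begin{center}
\large
{\bf Willmore tori of revolution and the mKdV equation.}

{\bf The only stationary torus is the Clifford torus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract}:
A short proof is given of the theorem of Konopelchenko and Taimanov that an
mKdV--invariant Willmore torus of revolution has total squared mean
curvature $W\geq 2\pi^2$, with equality only for the Clifford torus.

It is shown that, apart from coverings, this class consists of the Clifford
torus alone. The proof uses one first integral of the Willmore equation and
one integration over the period. It needs neither elliptic functions nor
estimates.

\vskip1cm

{\bf 1. Introduction}

\medskip

The bending of a surface immersed in ${\bf R}^3$ is measured, both in the
physics of membranes and in conformal geometry, by the functional
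$$
W=\int H^2\,d\mu , \eqno{(1.1)}
$$
where $H$ is the mean curvature and $d\mu$ is the area element. Its critical
points, the Willmore surfaces, are the solutions of
$$
\Delta H+2H(H^2-K)=0, \eqno{(1.2)}
$$
with $K$ the Gaussian curvature. Willmore (\cite{W}) conjectured that
$W\geq 2\pi^2$ for tori. The value $2\pi^2$ is taken on the Clifford torus,
which is swept out by a circle whose centre is $\sqrt2$ radii away from the
axis of revolution.

Konopelchenko and Taimanov (\cite{KT}) described a torus of revolution by the
potential $p(x)$ of its generalized Weierstrass representation. They called
the torus mKdV--invariant if $p$ is a stationary solution of the modified
Korteweg--de Vries equation, i.e., if
$$
p'''+24p^2p'+cp'=0 \eqno{(1.3)}
$$
for some constant $c$. Their main theorem states that $W\geq2\pi^2$ for
mKdV--invariant Willmore tori of revolution, with equality only for the
Clifford torus. Their proof branches according to the value of a constant of
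integration $a$. For $a\neq0$ they recover the potential of the Clifford
torus. For $a=0$ there remain two families of elliptic potentials. The first
is shown to induce no tori. For the second this question is left open.
Instead, $W$ is expressed through complete elliptic integrals and bounded
with the help of numerical tables.

The inequality $W\geq 2\pi^2$ is known for much wider classes of tori. Langer
and Singer (\cite{LS1,LS2}) obtained it for all tori of revolution from their
study of elastic curves in the hyperbolic plane. The classification of these
curves by elliptic functions also gives $W>8\pi$ for Willmore tori of
revolution other than the Clifford torus (\cite{MS,DMSS}). Canal tori were
treated in \cite{HJP}. Marques and Neves (\cite{MN}) proved the conjecture
in ${\bf R}^3$ by min--max theory. A recent preprint of Ni and Wang
(\cite{NW}) treats every codimension, by separate estimates in three ranges
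of the conformal modulus.

Our aim is to show that the theorem of \cite{KT} requires no estimate of $W$
at all. We prove the stronger statement that every mKdV--invariant Willmore
torus of revolution is the Clifford torus, possibly covered several times.
The main point is identity (3.7), which shows that $a$ never vanishes on a
torus and so removes both elliptic families at once. After that, (1.3) turns
a first integral of (1.2) into the equation of a circle.

This first integral, formula (3.4), is derived below, but in substance it is
known. Its imaginary part is relation (4.23) of \cite{KT} (compare
\cite{ZL}), and we combine it with (1.3) in the same way as is done there.
Its real part is the conservation law coming from dilations (compare
\cite{ZMT,Tu}). The two together are a form of the Killing field which Langer
and Singer attach to an elastic curve (\cite{LS1}, see also \cite{MS}). What
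we add is the use of this integral to exclude $a=0$ and to read off the
profile curve. No result of the cited papers is used in the proof.

Section 2 contains the formulae for induced tori of revolution. In section 3
we integrate the Willmore equation and prove that $a\neq0$. Tori with a
circular profile are considered in section 4, and the theorem is obtained in
section 5.

\vskip1cm

{\bf 2. Induced tori of revolution and their profile curves}

\medskip

Let $p(x)$ be a smooth real function, put $v=4p$, and let $(r,s)$ be a
nonzero real solution of the system
$$
r'=-\frac12 r+2ps,\qquad s'=\frac12 s-2pr. \eqno{(2.1)}
$$
Define $u$ and $h$ by $u=r^2+s^2>0$ and $h'=-2rs$. Then (2.1) gives
$u'=s^2-r^2$ and
$$
h'^2+u'^2=u^2,\qquad h''=-vu',\qquad u''=u+vh'. \eqno{(2.2)}
$$
For $z=x+iy$, $\psi_1=re^{iy/2}$ and $\psi_2=se^{iy/2}$ the generalized
Weierstrass formulae induce, up to a translation, the surface
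$$
X^1+iX^2=2i\int(\bar\psi_1^2\,dz-\bar\psi_2^2\,d\bar z)=-2iu\,e^{-iy},
$$
$$
X^3=-2\int(\psi_2\bar\psi_1\,dz+\psi_1\bar\psi_2\,d\bar z)=2h.
\eqno{(2.3)}
$$
This is the surface of revolution with radius $2u$ and height $2h$. We call
$w=h+iu$ its profile curve. The surface is a torus when $w$ has a period
$T>0$, and we assume this from now on. Self-intersections are allowed, and
$(r,s)$ may be periodic or antiperiodic.

By (2.2) we have $|w'|=u$ and $w''=i(vw'+u)$. Hence there is a smooth angle
$\theta(x)$ such that
$$
h'=u\cos\theta,\qquad u'=u\sin\theta,\qquad
\theta'={\rm Im}\,\frac{w''}{w'}=v+\cos\theta. \eqno{(2.4)}
$$
The functions $e^{i\theta}$ and $v$ are $T$--periodic. Put
$$
k=\theta'+\cos\theta=v+2\cos\theta. \eqno{(2.5)}
$$
The metric of the torus is $4u^2(dx^2+dy^2)$, and its principal curvatures
are $\theta'/(2u)$ and $-\cos\theta/(2u)$. Therefore
$$
H=\frac{v}{4u},\qquad H^2-K=\frac{k^2}{16u^2},\qquad
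W=\frac{\pi}{2}\int_0^Tv^2\,dx=\frac{\pi}{2}\int_0^Tk^2\,dx, \eqno{(2.6)}
$$
where the last equality holds because $k^2-v^2=4(\sin\theta)'$.

At a maximum of $h$ we have $\cos\theta=0$ and $u'=\pm u\neq0$. If $k$
vanished identically, then $\theta$ would be a solution of
$\theta'=-\cos\theta$ passing through an equilibrium. It would be constant,
and $u'=\pm u$ would hold everywhere, which is impossible for a positive
periodic function. Consequently,

\smallskip

{\it on a torus of revolution $u$ is not constant and $k$ is not identically
zero.}

\vskip1cm

{\bf 3. A first integral for Willmore tori of revolution}

\medskip

By (2.6), equation (1.2) reads $2(v/u)''+k^2v/u=0$. From (2.4) we find
$$
u\,(v/u)''=v''-2v'\sin\theta+v\sin^2\theta-v(v+\cos\theta)\cos\theta .
$$
Substituting this and (2.5), we bring the Willmore equation to the form
$$
2v''+v^3-2v=2Q,\qquad\mbox{where}\quad
Q=2v'\sin\theta-v^2\cos\theta-2v. \eqno{(3.1)}
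$$

Suppose that (3.1) holds. The function $Q$ is the imaginary part of
$$
Z=(2v'-iv^2)e^{i\theta}-2iv, \eqno{(3.2)}
$$
and differentiation gives
$$
e^{-i\theta}Z'=2v''-2ivv'+i(v+\cos\theta)(2v'-iv^2)-2iv'e^{-i\theta}
$$
$$
=2v''+v^3+v^2\cos\theta-2v'\sin\theta=(2v''+v^3-2v)-Q=Q. \eqno{(3.3)}
$$
In particular, $Q'=Q\sin\theta=Qu'/u$, so $Q=au$ with a real constant $a$.
Now (3.3) says that $Z'=aw'$, and hence
$$
Z=aw+b. \eqno{(3.4)}
$$
The constant $b$ is real because ${\rm Im}\,Z=au$.

Multiply (3.4) by $\bar w'=ue^{-i\theta}$ and separate the real and imaginary
parts. By (3.2) the result is
$$
2(uv'-u'v)=(ah+b)h'+auu', \eqno{(3.5)}
$$
$$
uvk=(ah+b)u'-auh'. \eqno{(3.6)}
$$

We now use the fact that the profile curve is closed. Since $uk=uv+2h'$ and
$h''=-vu'$, we have $(uk)'=uv'-u'v$. So (3.5) integrates to
$$
2uk=\frac a2u^2+q(h),
$$
where $q$ is a polynomial. Together with (3.6) this yields
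$$
u^2k^2=u\cdot uvk+2uk\cdot h'
=\Bigl(\frac12(ah+b)u^2\Bigr)'+q(h)h'-au^2h'.
$$
The first two terms on the right are derivatives of periodic functions, and
therefore
$$
\int_0^Tu^2k^2\,dx=-a\int_0^Tu^2h'\,dx. \eqno{(3.7)}
$$
(Up to a constant factor, the integral on the right is the algebraic volume
enclosed by the torus.) The left-hand side is positive by section 2, so
$a\neq0$. We have shown that

\smallskip

{\it every Willmore torus of revolution satisfies (3.5) and the equation}
$$
2v''+v^3-2v=2au \eqno{(3.8)}
$$
{\it with the same constant $a\neq0$.}

\vskip1cm

{\bf 4. Round tori and the Clifford torus}

\medskip

Suppose that the profile curve of a Willmore torus lies on a circle with
centre $h_0+iR$. Its unit tangent is $e^{i\theta}$, so
$$
h=h_0+\rho\sin\theta,\qquad u=R-\rho\cos\theta,
$$
where $|\rho|$ is the radius and the sign of $\rho$ records the orientation.
Put $m=R/\rho$. Then (2.4) and (2.5) give
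$$
\theta'=\frac u\rho=m-\cos\theta,\qquad v=m-2\cos\theta,\qquad k=m.
\eqno{(4.1)}
$$
As $\theta'\neq0$, the curve runs round the whole circle some number $n\geq1$
of times in a period. Since $u>0$, we have $|m|>1$.

At a point where $\cos\theta=0$, formulae (4.1) give $v=m$,
$v'=2m\sin\theta$, $v''=2m$ and $Q=2m$. There equation (3.1) becomes
$m^3=2m$. Hence $m^2=2$, i.e., $R=\sqrt2\,|\rho|$. By (2.6) and (4.1),
$$
W=\pi T=\pi n\int_0^{2\pi}\frac{d\theta}{|m-\cos\theta|}
=\frac{2\pi^2n}{\sqrt{m^2-1}}=2\pi^2n. \eqno{(4.2)}
$$
This recovers the classical fact (compare \cite{W}) that

\smallskip

{\it a Willmore torus of revolution with a circular profile is the Clifford
torus covered $n\geq1$ times, and it has $W=2\pi^2n$.}

\vskip1cm

{\bf 5. mKdV--invariant Willmore tori}

\medskip

Let the potential of a Willmore torus of revolution satisfy (1.3). In terms
of $v=4p$ this means that $(2v''+v^3)'=-2cv'$. Differentiating (3.8), we get
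$$
au'=-(1+c)v'. \eqno{(5.1)}
$$
Since $a\neq0$ and $u$ is not constant, it follows that $1+c\neq0$, and so
$v=Au+B$ with constants $A$ and $B$. Then $uv'-u'v=-Bu'$, and (3.5) turns
into
$$
(ah+b)h'+(au+2B)u'=0.
$$
Hence
$$
(ah+b)^2+(au+2B)^2={\rm const}. \eqno{(5.2)}
$$
As $a\neq0$, the profile curve lies on a circle, and section 4 applies. This
proves the theorem:

\smallskip

{\it every mKdV--invariant Willmore torus of revolution is the Clifford torus
covered $n\geq1$ times, and its total squared mean curvature is $2\pi^2n$. In
particular, $W\geq2\pi^2$, and $W=2\pi^2$ only for the Clifford torus
itself.}

\vskip1cm

\begin{thebibliography}{99}

\bibitem{W}
Willmore T.J., An. \c{S}ti. Univ. ``Al. I. Cuza'' Ia\c{s}i, Sec\c{t}. I a
Mat. 11B (1965), 493--496.

\bibitem{KT}
Konopelchenko B.G., Taimanov I.A., {\it Generalized Weierstrass formulae,
soliton equations and Willmore surfaces. I. Tori of revolution and the mKdV
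equation}, arXiv:dg-ga/9506011.

\bibitem{LS1}
Langer J., Singer D.A., J. Diff. Geom. 20 (1984), 1--22.

\bibitem{LS2}
Langer J., Singer D.A., Bull. London Math. Soc. 16 (1984), 531--534.

\bibitem{MS}
M\"uller M., Spener A., {\it On the convergence of the elastic flow in the
hyperbolic plane}, arXiv:1901.03157.

\bibitem{DMSS}
Dall'Acqua A., M\"uller M., Sch\"atzle R., Spener A., {\it The Willmore flow
of tori of revolution}, arXiv:2005.13500.

\bibitem{HJP}
Hertrich--Jeromin U., Pinkall U., J. reine angew. Math. 430 (1992), 21--34.

\bibitem{MN}
Marques F.C., Neves A., Ann. of Math. 179 (2014), 683--782.

\bibitem{NW}
Ni R., Wang P., {\it The Willmore conjecture for $2$-tori in the
$n$-sphere}, arXiv:2612.14351.

\bibitem{ZL}
Zheng W., Liu J., Phys. Rev. E 48 (1993), 2856.

\bibitem{ZMT}
Zhang Y.-H., McDargh Z., Tu Z.-C., Chinese Phys. B 27 (2018), 038704.

\bibitem{Tu}
Tu Z.-C., {\it Axisymmetric membrane shapes in the Willmore and Helfrich
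models: first integrals and a hyperbolic formulation}, arXiv:2606.01001.

\end{thebibliography}
\end{document}
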